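\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}

\newcommand{\pb}{\overline{p}}
\newcommand{\tb}{\overline{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title[Properness and intersection homology]{Properness of polynomial mappings and intersection homology in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. and G. Valette proved that a polynomial map $F:\C^2\to\C^2$ with nonvanishing jacobian is nonproper if and only if the second homology, or intersection homology, of an associated pseudomanifold $N_F$ is nonzero. We show that for $n\geq 4$ the criterion $IH_2^{\pb}(N_F)\neq0$ is valid in $\C^n$ exactly when $p_4\le 1$ and $p_6\le 2$, and that the criterion $H_2(N_F)\ne0$ is false. In $\C^3$ we settle all perversities but one.
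\end{abstract}
\maketitle

\section{Introduction}
A polynomial map $F:\C^n\to\C^n$ with nowhere vanishing Jacobian, or {\bf Keller map}, is an automorphism exactly when it is proper. In July 2026 Alp\"oge \cite{al} announced a Keller map of $\C^3$ which is not injective, so nonproper Keller maps exist for every $n\ge3$ (see also \cite{ga,ta}). One would like to know which topological invariants detect them.

A. and G. Valette \cite{vv} attached to $F$ a semi-algebraic pseudomanifold $N_F$. For $n=2$ and any perversity $\pb$, they proved that
$$F \text{ is nonproper}\iff H_2(N_F)\neq 0\iff IH_2^{\pb}(N_F)\neq0 .$$
With Nguyen Thi Bich Thuy \cite{nvv} they extended this to all $n$, under a rank condition on the leading forms of the components of $F$. A variant for maps with critical points is given in \cite{ng}.

We determine what remains true without any condition on the leading forms. If $p_4\le1$ and $p_6\le2$, in particular for the zero and middle perversities, the criterion holds in every dimension. In fact $\dim IH_2^{\pb}(N_F)$ is then the number of divisors which must be added to $\C^n$ to make $F$ finite. For $n\ge4$ the criterion fails for every other perversity, and it also fails for ordinary homology. For $p_6\geq3$ it fails already in $\C^3$, where we construct a nonproper Keller map such that the normalization of $N_F$ is a cone. These statements form Theorem \ref{main}. Two cases are left open, both for $n=3$: ordinary homology, and the perversity $(0,1,2,2,2)$.

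Our approach is algebraic. The examples start from the mechanism of the known counterexamples \cite{al,ga}: one sweeps the space by a family of surfaces and removes the envelope upstairs.

\section{Preliminaries and basic definitions}

\subsection{Notations and conventions.}
Coefficients are real and chains have compact support. Varieties are complex, and so are their dimensions. If $\Omega$ is a locally closed subset, $\R_\Omega$ is its constant sheaf extended by zero. We assume $n\geq 3$.

\subsection{The Jelonek set and the set $N_F$.}
Let $F$ be a Keller map and let $J_F$ be the set of points over which $F$ is not proper. In \cite{vv} one chooses a continuous semi-algebraic map $\psi:\C^n\to\R^p\setminus\{0\}$, tending to $0$ at infinity, such that $h_F=(F,\psi)$ is injective. Then
$$N_F:=\overline{h_F(\C^n)}=h_F(\C^n)\sqcup (J_F\times\{0\}).$$
We need no other property of $\psi$, and we regard $J_F$ as a subset of $N_F$.

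\subsection{Intersection homology.}
A {\bf perversity} is a sequence $\pb=(p_2,p_3,\dots)$ with $p_2=0$ and $p_{k+1}-p_k\in\{0,1\}$. The maximal one is denoted by $\tb$. We use the following facts \cite{gm1,gm2}.
\begin{enumerate}
\item[(I1)] Intersection homology is unchanged by normalization and by taking a product with $\R$. For a normal pseudomanifold, $IH^{\tb}_*=H_*$.
\item[(I2)] For the open cone on a compact pseudomanifold of real dimension $m-1$, the group $IH_i^{\pb}$ vanishes if $i\geq m-1-p_m$.
\end{enumerate}
Let $Z$ be a normal variety, with an algebraic Whitney stratification whose open stratum is $Reg(Z)$. Let $\Theta$ be a closed algebraic subset of codimension at least $3$ which contains all the strata of codimension at least $3$.
\begin{enumerate}
\item[(I3)] If $p_6\le2$ then $IH_2^{\pb}(Z)=IH_2^{\pb}(Z\setminus\Theta)$, and this group depends only on $p_4$.
\end{enumerate}
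Indeed, for a stratification adapted to $\Theta$, allowable chains of dimension at most $3$ miss $\Theta$. Moreover, all the singular strata of $Z\setminus\Theta$ have real codimension $4$.

\subsection{Perverse sheaves.}
We call a constructible sheaf $\cN$ on a complex space of pure dimension $m$ {\bf perverse} if $\cN[m]$ is perverse in the usual sense. For (P1) and (P2) see \cite[Chapter 5]{di}, and for (P3) see \cite{dm}.
\begin{enumerate}
\item[(P1)] The constant sheaf of a local complete intersection is perverse. Perverse sheaves are preserved by direct summands, by finite surjective direct images, and by $j_!j^*$ when $j$ is the inclusion of the complement of a hypersurface in a manifold.
\item[(P2)] If $\cN$ is perverse on a manifold and $i$ is the inclusion of a submanifold of codimension $\delta$, then $i^!\cN$ lies in degrees $\geq\delta$.
\item[(P3)] If $\cN$ is perverse and algebraically constructible on $\C^m$, and $H$ is a general hyperplane, then $\cN|_H$ is perverse and $H^i(\C^m,\cN)\simeq H^i(H,\cN)$ for $i\le m-2$.
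\end{enumerate}

\subsection{Bundles of affine lines.}
\begin{thm}[Kambayashi, Miyanishi \cite{km}]\label{km}
A smooth affine morphism onto a smooth variety, all of whose scheme-theoretic fibers are affine lines, is a Zariski locally trivial bundle.
\end{thm}
Such a bundle over $\C^m$ is trivial, because $\mathrm{Pic}(\C^m)$ and $H^1(\C^m,\mathcal O)$ vanish.

\section{Normalization of the set $N_F$}
Let $f:Z_F\to\C^n$ be the normalization of the target of $F$ in the function field of the source. By Zariski's Main Theorem the source is an affine open subset of $Z_F$. Its complement $D_F$ is therefore of pure codimension one, and $f(D_F)=J_F$. Let $r_F$ be the number of irreducible components of $D_F$. Then $F$ is proper if and only if $r_F=0$.

\begin{lem}\label{norm}
The space $N_F$ is obtained from $Z_F$ by identifying the points of $D_F$ which have the same image under $f$. Moreover
$$IH_*^{\pb}(N_F)\simeq IH_*^{\pb}(Z_F),\qquad H^*(N_F,J_F)\simeq H^*(Z_F,D_F).$$
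\end{lem}
\begin{proof}
Extend $\psi$ by $0$ on $D_F$. Then $(f,\psi):Z_F\to N_F$ is continuous, semi-algebraic, proper, surjective and finite-to-one. It sends $D_F$ onto $J_F$ and is a homeomorphism between the complements. As a normal variety is a normal pseudomanifold, this map is the normalization of $N_F$. We conclude by (I1) and excision.
\end{proof}

\begin{lem}\label{div}
Let $V$ be a smooth variety containing $\C^m$ as a dense open subset. Then $H^1(V)=0$, and the classes of the prime divisors contained in $V\setminus\C^m$ form a basis of $H^2(V)$.
\end{lem}
\begin{proof}
For $i>0$ we have $H^i(V)=H^i(V,\C^m)=H^{BM}_{2m-i}(V\setminus\C^m)$.
\end{proof}

\begin{pro}\label{positive}
If $p_4\le1$ and $p_6\le2$, then $\dim IH_2^{\pb}(N_F)=r_F$ for every Keller map $F$.
\end{pro}
\begin{proof}
By Lemma \ref{norm} and (I3) we may replace $N_F$ by the complement $Z'$ in $Z_F$ of the strata of codimension at least $3$. Put $V=Reg(Z')=Reg(Z_F)$. By Lemma \ref{div}, $\dim H_2(V)=r_F$. We show that the natural map $H_2(V)\to IH^{\pb}_2(Z')$ is bijective.

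It is onto because allowable $2$-chains lie in $V$. If $p_4=0$ then allowable $3$-chains lie in $V$ too, and we are done.

If $p_4=1$, then $\pb$ acts on $Z'$ as the middle perversity. Take a resolution $\pi:\widehat Z\to Z'$ which is an isomorphism over $V$. Since $H^2(V)$ is spanned by divisors, $H^2(\widehat Z)\to H^2(V)$ is onto. By the decomposition theorem \cite{bbd}, $R\pi_*\R$ is the sum of the intersection complex and a complex supported outside $V$. Hence $IH^2(Z')\to H^2(V)$ is onto, and its dual is injective.
\end{proof}

The last step is a case of the known fact that algebraic cycles lift to middle intersection homology \cite{bb}.

\section{Construction of a cone}
We first build a weighted homogeneous \'etale map from a threefold $X_2$ to $\C^3$. We then find a copy of $\C^3$ inside $X_2$.

Give the coordinates $(A,B,C)$ of the target the weights $(2,1,1)$. Put
$$\gamma=(\tau^2+1)B+\tau C,\qquad A=\int_0^\tau\big((\theta^2+1)B+\theta C\big)^2d\theta .$$
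The map $(\tau,B,C)\mapsto(A,B,C)$ has degree $5$ and Jacobian $\gamma^2$. It is thus \'etale on $O=\{\gamma\neq0\}$. With $s=1/\tau$ and $\sigma=\tau B$ we get
\begin{equation}\label{chart}
s^3A=\big(\tfrac15+\tfrac23s^2+s^4\big)\sigma^2+\big(\tfrac12+s^2\big)\sigma C+\tfrac13C^2 .
\end{equation}
Let $O'$ be the set of solutions $(s,\sigma,C,A)$ of (\ref{chart}) at which $\gamma':=(1+s^2)\sigma+C$ is nonzero. As $\gamma'=s\gamma$, we may glue $O$ and $O'$ along $\tau\neq0,\infty$. This gives a variety $X_1$ with a $\C^*$-action fixing $\tau$.

The functions $u=1/\gamma$ and $v=1/\gamma'=\tau/\gamma$ are regular on $X_1$, and $(\sigma+C)v+Bu=1$. Since $O=\{u\ne0\}$ and $O'=\{v\neq0\}$ are affine, so is $X_1$.

For $s=0$, the right hand side of (\ref{chart}) is a nondegenerate quadratic form, divisible by neither $\sigma$ nor $C$. So along $s=0$ the functions $(s,C,A)$ are local coordinates, and $B=s\sigma$ with $\sigma\neq0$. Hence $(A,B,C):X_1\to\C^3$ is \'etale. Its image misses the line $B=C=0$.

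We need two more sets of coordinates. Put $\kappa=\sigma v$. On $O'$, equation (\ref{chart}) becomes
$$30s^3v^2A=\kappa^2-5\kappa+10+5s^2\kappa(2-\kappa)+10s^4\kappa^2 .$$
Let $\kappa_\pm$ be the roots of $\kappa^2-5\kappa+10$. The divisor $s=0$ has two disjoint components $E_\pm$, on which $\kappa=\kappa_\pm$. Modulo $s^4$, the roots of the right hand side are $\kappa_\pm+\beta_\pm s^2$, where
$$\beta_\pm=\frac{5\kappa_\pm(\kappa_\pm-2)}{2\kappa_\pm-5}\neq0 .$$
Setting $\eta_\pm=(\kappa-\kappa_\pm-\beta_\pm s^2)/s^3$, we obtain isomorphisms
$$(v,s,\eta_\pm):O'\setminus E_\mp\longrightarrow\C^*\times\C^2.$$
Likewise, with $\zeta=(\tau B+C)/\gamma$, the map $(\gamma,\tau,\zeta)$ identifies $O$ with $\C^*\times\C^2$. There $\kappa=\tau^2(1-\tau\zeta)$, so that
\begin{equation}\label{eta}
\eta_+=-\beta_+\tau-\kappa_+\tau^3+\tau^5(1-\tau\zeta).
\end{equation}

Thus $\eta_+$ is a morphism $X_1\to\Pp^1$ with polar divisor $3E_-$, and $s^3\eta_+$ is a nonzero constant on $E_-$. It follows that the normalization of $X_1\setminus\{\eta_+=1\}$ in the extension
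$$w^3=1/(1-\eta_+)$$
is an \'etale triple cover, in which $E_-$ lifts to three disjoint copies. The cover is connected because $1-\eta_+$ has a simple zero. Remove two of the three copies and call the result $X_2$. This is a smooth affine threefold. It carries a $\C^*$-action fixing $w$ and an equivariant \'etale map $X_2\to\C^3$ of degree $15$.

\begin{lem}\label{contains}
The variety $X_2$ has an open subset isomorphic to $\C^3$. Moreover, its subvariety $\{v=1\}$ is isomorphic to $\C^2$.
\end{lem}
\begin{proof}
By (\ref{eta}), the function $t=(w^3-1)/v=w^3\eta_+/v$ is regular on $X_2$, and it equals $-\beta_+\gamma\ne0$ on $\{v=0\}=\{\tau=0\}$. We get an affine morphism
$$\mu=(v,t,w):X_2\to M:=\overline M\setminus\{v=t=0\},\qquad \overline M=\{vt=w^3-1\}.$$
Over the three subsets $\{vw\neq0\}$, $\{w=0\}$ and $\{v=0\}$ of $M$, it is a product with an affine line. The fiber coordinates are $s$, $\eta_-$ and $\zeta$ respectively. At the corresponding points of $X_2$, the triples $(v,w,s)$, $(v,w,\eta_-)$ and $(v,t,\zeta)$ are local coordinates, so $\mu$ is smooth. By Theorem \ref{km} it is a bundle of affine lines. This proves the second assertion. For the first, it suffices to find an open $\C^2$ in $M$.

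Let $\omega=e^{2\pi i/3}$. In the Danielewski surface $\overline M$, the complement of the lines $L=\{v=0,w=\omega\}$ and $\{v=0,w=\omega^2\}$ is a plane, with coordinates $v$ and $(w-1)/v$. So it is enough to move the three points $(0,0,\omega^j)$ of $\overline M\setminus M$ into $L$ by an automorphism of $\overline M$.

The automorphism which fixes $v$ and sends $w$ to $w+v$ moves them to $(0,3\omega^{2j},\omega^j)$. Their $t$-coordinates are now distinct and nonzero. Choose a polynomial $h$ such that $w+th(t)=\omega$ at these three points. The automorphism which fixes $t$ and sends $w$ to $w+th(t)$ then moves them into $L$.
\end{proof}

Let $F_1:\C^3\to\C^3$ be the restriction of $X_2\to\C^3$ to this open subset. It is a Keller map of generic degree $15$, hence nonproper.

\begin{pro}\label{cone}
The variety $Z_{F_1}$ is contractible, and $IH_2^{\pb}(N_{F_1})=0$ whenever $p_6\geq3$.
\end{pro}
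\begin{proof}
The ring $\C[Z_{F_1}]$ is the integral closure of $\C[A,B,C]$ in the graded ring $\C[X_2]$. It is therefore graded, with no elements of negative degree and only constants in degree zero. So $Z_{F_1}$ is a weighted cone. By the action of $\R_{>0}$, it is the open cone on a compact pseudomanifold of real dimension $5$. Apply (I2) and Lemma \ref{norm}.
\end{proof}

To treat the perversities with $p_4=p_6=2$, we spread the vertex along a subvariety of codimension two. Let $\Sigma=\mathrm{Proj}\,\C[Z_{F_1}]$. For a binary quadratic form $q$, let $\Gamma_q\subset\Sigma$ be the curve $A=q(B,C)$.

\begin{lem}\label{irred}
The forms $q$ for which $\Gamma_q$ is reducible lie in a subset of dimension at most $1$ of the three-dimensional space of forms.
\end{lem}
\begin{proof}
The normal surface $\Sigma$ is finite over the quadric cone $\Pp(2,1,1)\subset\Pp^3$. The conics $A=q$ are the sections of this cone by the planes which miss its vertex. In particular $\Gamma_q$ is ample, hence connected.

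Over $B\neq0$, the map $(\tau,B,C)\mapsto(A,B,C)$ is finite, with ramification indices $1$ and $3$. The extension given by $w$ is cyclic of degree $3$. So over a smooth point of the branch curve, $\Sigma$ is locally given by $(x,y)\mapsto(x,y^e)$, where $e$ is odd except possibly over the ruling $B=0$. That ruling is transverse to all our conics.

Suppose that a conic meets the branch curve only at smooth points, with contacts of order at most $2$. Then every singularity of $\Gamma_q$ has the form $y^e=x^2$ with $e$ odd. So $\Gamma_q$ is locally irreducible, hence irreducible.

The conics with a contact of higher order at a smooth point form a family of dimension at most $1$. Finally, the conics through a given singular point of the branch curve form a net which is not composed with a pencil. By Bertini's theorem its general member has an irreducible preimage.
\end{proof}

Let $W$ be a general affine plane in the space of forms. Then $\Gamma_q$ is irreducible for all but finitely many $q\in W$. Moreover, the map
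$$W\times\C^2\to\C^3,\qquad (q,B,C)\mapsto(q(B,C),B,C)$$
is a bundle of affine lines over $\{(B,C)\neq0\}$, and this set contains the image of $F_1$. The base change of $F_1$ by this map is therefore a Keller map $F_2:\C^4\to W\times \C^2$ of generic degree $15$.

\begin{pro}\label{spread}
If $p_4=p_6=2$, then $IH_2^{\pb}(N_{F_2})=0$.
\end{pro}
\begin{proof}
Write $Z=Z_{F_2}$, let $\lambda:Z\to W$ be the projection, and let $Z^*\subset Z$ be the subset $(B,C)\neq0$. It is a bundle of affine lines over a $\C^*$-bundle over an open subset of $\Sigma$. Its fiber over $q\in W$ is a $\C^*$-bundle over $\Gamma_q$.

The plane $\{v=1\}$ of Lemma \ref{contains} is an open subset of $\Sigma$. The boundary of a normal crossing completion of $\C^2$ is a tree of rational curves. Hence the links of the singular points of $\Sigma$ are rational homology spheres \cite{mu}, and $Z^*$ is a rational homology manifold.

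The ring $\C[Z]$ is nonnegatively graded. Its degree zero part is integral over $\C[W]$, hence equal to $\C[W]$ because the general fiber of $\lambda$ is irreducible. So $Z\setminus Z^*$ is a section of $\lambda$, onto which $Z$ retracts fiberwise.

Choose a curve $\Lambda\subset W$ containing the images of the strata of $Z$ of dimension at most $1$. Enlarge it so that some surface in the source $\C^4\subset Z$ is a finite covering of $W\setminus\Lambda$. The set $Y=\lambda^{-1}(W\setminus\Lambda)$ is homotopy equivalent to $W\setminus\Lambda$. By transfer, all its homology comes from that surface.

Let $Z'$ be obtained from $Z$ by removing these strata and the part of the section lying over $\Lambda$. Since $\C^4\subset Z'$, the maps $H_i(Y)\to H_i(Z')$ vanish for $i>0$. We get an exact sequence
$$0\to H_2(Z')\to H_2(Z',Y)\to H_1(Y)\to0 .$$
If $\Lambda$ has $k$ components, then $\dim H_1(Y)=k$. The set $Z'\setminus Y$ is a hypersurface in the rational homology manifold $Z'\cap Z^*$, and it has $k$ components by the choice of $W$. By excision and duality, $\dim H_2(Z',Y)=k$. Thus $H_2(Z')=0$. By Lemma \ref{norm}, (I3) and (I1), this group is $IH_2^{\pb}(N_{F_2})$.
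\end{proof}

\section{Construction of a map with $H_2(N_F)=0$}
We shall compose two copies of Alp\"oge's map, placed in general position in $\C^4$. We use its known description by cubics with a marked root (see \cite{ta}, and \cite{mmk} with the references there), which we recall in convenient coordinates.

For $b=(a,c,d)\in\C^3$, regard $f_b(T)=aT^3+T^2+cT+d$ as a binary cubic, and put
$$Z=\{(\tau,b)\in\Pp^1\times\C^3: f_b(\tau)=0\}.$$
This is a bundle of affine planes over $\Pp^1$. The projection $g:Z\to\C^3$ is finite and flat of degree $3$. With $\gamma=f_b'(\tau)$, its ramification locus is $R=\{\gamma=0\}$, a plane with coordinates $(\tau,a)$. The map $g$ sends $R$ homeomorphically onto the discriminant $\Delta$, which is thus contractible. Put
$$x=1/\gamma,\qquad y=\tau+\gamma,\qquad z=a\gamma^3-\gamma^2-\tfrac32y\gamma .$$
In the chart $(1/\tau,c,d)$ one finds
\begin{equation}\label{infty}
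y=-2c-3d/\tau,\qquad z=8c^2-d/2+O(1/\tau).
\end{equation}
So $\rho=(y,z)$ is regular on $Z$. On $X=Z\setminus R$, the map $(x,y,z):X\to\C^3$ is bijective, hence an isomorphism. Up to coordinates, $g|_X$ is Alp\"oge's map. On $R$ we have $\rho=(\tau,0)$ and $dz=-\frac32y\,d\gamma$. The only critical value of $\rho$ is therefore the origin.

Let $\alpha:\C^3\to\C^2_{y,z}\times\C_w$ be an affine isomorphism, and write $\alpha\circ g=(\rho',w')$. We choose $\alpha$ with the following properties.
\begin{enumerate}
\item[(a)] The surface $S=\alpha(\Delta)$ has a reduced equation $P(y,z;w)$ which is monic in $w$. The origin is not on the discriminant curve $\cB\subset\C^2$ of $P$, and it is a regular value of $\rho'$ and of $\rho'|_R$.
\item[(b)] The curve $S\cap\{z=0\}$ is irreducible, and $\Pi=\rho'^{-1}\{z=0\}$ is a bundle of affine lines over $\Pp^1_\tau$.
\item[(c)] If $(y_0,0)\in\cB$, then $(4y_0,\frac{63}2y_0^2)\notin\cB$.
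\end{enumerate}
Conditions (a) and (b) hold for general $\alpha$, by Bertini's theorems and because a general plane is parallel to none of the planes $\{b:f_b(\tau)=0\}$. To get (c), compose $\alpha$ with a general linear map of $\C^2$ fixing the line $z=0$ pointwise. Such maps preserve (a) and (b), and they act transitively on $\{z\neq0\}$.

For $\varphi\in\C[Z]$, consider the finite map
$$\widetilde Z=\{(p,p')\in Z^2:\rho(p)=\rho'(p')\}\to\C^4,\qquad (p,p')\mapsto\big(g(p),\,w'(p')+\varphi(p)\big).$$
Let $F_\varphi$ be its restriction to $\widetilde Z\cap X^2\simeq\C\times X\simeq\C^4$. It is the composite of a base change of $\alpha\circ g|_X$, an automorphism of $X\times\C$, and $g|_X\times \mathrm{id}$. So it is a Keller map of generic degree $9$.

\begin{lem}\label{relative}
For every $\varphi$ we have $H^2(N_{F_\varphi},J_{F_\varphi})=0$.
\end{lem}
\begin{proof}
The complement of the source in $\widetilde Z$ is the union $D$ of $D_1=\{p\in R\}$ and $D_2=\{p'\in R\}$. By (a), the varieties $\widetilde Z$ and $D_2$ are smooth, of pure dimensions $4$ and $3$. We have $D_1\simeq\C\times\Pi$. Hence $\widetilde Z=Z_{F_\varphi}$, and $\dim H^2(\widetilde Z)=2$ once we know that $D_2$ is irreducible.

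Now $D_2$ is finite and flat over $Z$, so its open subset $D_2\setminus D_1\simeq\C\times R\simeq\C^3$ is dense. Thus $D_2$ is irreducible and $H^1(D_2)=0$. By (b), $H^1(D_1)=0$ and $D_1\cap D_2$ is connected. Therefore $H^1(D)=0$.

Let $u,u'\in H^2(\widetilde Z)$ be the pull-backs by $p,p'$ of the generator $[R]$ of $H^2(Z)$. On $D_1$ we have $u=0$, since $R$ is contractible. We also have $u'\neq0$ there, since $\Pi\to Z$ is a homotopy equivalence. On $D_2$ we have $u\neq0$ by Lemma \ref{div}. So $H^2(\widetilde Z)\to H^2(D)$ is injective, and $H^2(\widetilde Z,D)=0$. Apply Lemma \ref{norm}.
\end{proof}

It remains to choose $\varphi$ so that $H^2(J_{F_\varphi})=0$. Let $Y$ be a complex manifold, and let $V\subset Y\times\C$ be the zero set of a nonconstant monic polynomial with holomorphic coefficients. We denote by $\cL_V$ the direct image of $\R_V$ on $Y$, modulo the constant sheaf. This quotient is a direct summand, as one sees by summing over the roots with multiplicities.

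\begin{lem}\label{push}
Let $V_1,\dots,V_k$ be such sets, and let $j:Y^\circ\to Y$ be the inclusion of the complement of a hypersurface. Let $\Omega\subset Y^\circ\times\C^k$ be defined by $(y,w_i)\notin V_i$ for all $i$. Then, for the projection $\pi:Y\times\C^k\to Y$,
$$R\pi_*\R_\Omega=\cN[-k],\qquad \cN=j_!j^*(\cL_{V_1}\otimes\dots\otimes\cL_{V_k}),$$
and $\cN$ is perverse.
\end{lem}
\begin{proof}
The sheaf $\R_\Omega$ is resolved by the tensor product of $\R_{Y^\circ\times\C^k}$ and the $k$ complexes $[\R\to\R_{\{(y,w_i)\in V_i\}}]$. Each intersection of the sets $\{(y,w_i)\in V_i\}$ is the product of an affine space and a space finite over $Y$. This gives the formula. The sheaf $\bigotimes\cL_{V_i}$ is a summand of the direct image of the constant sheaf of the complete intersection $V_1\times_Y\dots\times_YV_k$, so (P1) applies.
\end{proof}

We now consider all values of $\varphi$ at once. Let $q:\cE\to\C^3$ be the vector bundle whose fiber over $b$ is the algebra of the finite scheme $g^{-1}(b)$. Put $U=\C^3\setminus\Delta$ and
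$$\Omega=\{(b,\varepsilon)\in\cE:\ b\in U,\ P(\rho(p);\varepsilon(p))\neq0\text{ for all }p\in g^{-1}(b)\}.$$

\begin{lem}\label{universal}
We have $H^3(\cE,\R_\Omega)=0$.
\end{lem}
\begin{proof}
Put $\cK=Rq_*\R_\Omega$, and let $K\simeq\C^*$ be the curve of cubics with a triple root. Stratify $\C^3$ by smooth irreducible subvarieties, compatibly with $\Delta$ and $K$. Let $T_0,T_1,T_2$ be the dense strata of $\C^3,\Delta,K$. As $\{z=0\}\not\subset\cB$, the closed set $g(\rho^{-1}\cB)$ does not contain $K$. We may thus assume that these three strata miss it. It suffices to prove that $H^3(T,i_T^!\cK)=0$ for every stratum $i_T:T\to\C^3$.

\medskip\noindent{\bf Step 1: the strata other than $T_0,T_1,T_2$.}
Let $T$ have codimension $\delta$, and let $g^{-1}(b)$ have $k$ points for $b\in T$. Near $b$, the cover $Z$ splits into $k$ pieces $Z_p$, indexed by $p\in g^{-1}(b)$. Accordingly $\cE=\bigoplus\cE_p$. Over $U$, the set $\Omega$ is defined by the nonvanishing of the norms of $P(\rho;\varepsilon)$ in the $\cE_p$. Each of these norms is monic in the direction of the unit $1_p$.

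Apply Lemma \ref{push} with $Y=\bigoplus(\cE_p/\C1_p)$. Since $i^!$ commutes with direct images, (P2) shows that $i_T^!\cK$ lies in degrees $\geq k+\delta$. We have $k+\delta\geq4$ unless $T$ is $T_0$, $T_1$ or $T_2$.

\medskip\noindent{\bf Step 2: the three remaining strata.}
Here the roots $w_i$ of $P(\rho;\cdot)$ are distinct holomorphic functions on $Z_p$, that is, sections of $\cE_p$. The norm vanishes on the union of the sets $w_i+C_p$, where $C_p\subset\cE_p$ is the cone of noninvertible elements. These sets are pairwise disjoint over $T$, because $Z_p$ has a single point over each point of $T$. So, in a neighborhood of $q^{-1}(T)$, the sheaf $\R_\Omega$ is resolved by
$$q^*\R_U\otimes\bigotimes_p\Big[\R\to\bigoplus_i\R_{\{\varepsilon_p\in w_i+C_p\}}\Big].$$
A product of translated cones retracts fiberwise onto a section. Hence, locally on $T$,
$$i_T^!\cK\simeq i_T^!\R_U\otimes\bigotimes_p\cL_p[-1],$$
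where the local system $\cL_p$ is the pull-back of $\cL_S$ by $b\mapsto\rho(p)$.

We compute $i_T^!\R_U$ from $0\to\R_U\to\R\to\R_\Delta\to0$. The pair $(\Delta,K)$ is homeomorphic to a smooth surface with a smooth curve, so $i_{T_2}^!\R_U$ lies in degrees $\geq3$. Thus $T_2$ contributes nothing. On $T_1$ and $T_0$, the lowest cohomology sheaf of $i_T^!\R_U$ is $\R$, in degrees $1$ and $0$ respectively. For these two strata, $i_T^!\cK$ therefore starts in degree $3$, and we must show that the local system $\bigotimes\cL_p$ has no nonzero section. On $T_0$ we check this after ordering the roots.

\medskip\noindent{\bf Step 3: monodromy.}
The ordered triples of roots of the cubics $f_b$ form an open subset of $(\Pp^1)^3$. Let $V$ be the part of it where $\rho$ maps all three roots outside $\cB$. It carries local systems $\cL_1,\cL_2,\cL_3$. Identify the divisor $\tau_1=\tau_2$ with $R$, and put $R^\circ=R\cap V$.

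On a connected smooth variety, a section of a local system over a dense Zariski open subset extends everywhere. It is also determined by its value at one point. So for both $T_1$ and $T_0$, it is enough to show that $\cL_1^{\otimes m}\otimes\cL_3$ has no nonzero section on $R^\circ$ for $m=1,2$.

A section is a morphism $\cL_3^\vee\to\cL_1^{\otimes m}$. Let $\mathcal I$ be its image. As a subsystem of $\cL_1^{\otimes m}$, it is unramified outside the lines $\tau=y_0$ with $(y_0,0)\in\cB$. Such a line contains the cubic $(T-y_0)^2$, whose third root is $\infty$. By (\ref{infty}), $\rho$ maps this root to $(4y_0,\frac{63}{2}y_0^2)$. By (c), $\cL_3$ is unramified along the line, and so is $\mathcal I$. Since $R\simeq\C^2$, the system $\mathcal I$ is constant.

Finally, restrict $\mathcal I^\vee\subset\cL_3$ to the curve of triple roots, which $\rho$ embeds in the line $z=0$. There $\cL_3$ has no nonzero section, because $S\cap\{z=0\}$ is irreducible. Hence $\mathcal I=0$.
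\end{proof}

\begin{pro}\label{homology}
There exists $\varphi\in\C[Z]$ such that $H_2(N_{F_\varphi})=0$.
\end{pro}
\begin{proof}
The kernel of the trace $\C[Z]\to\C[a,c,d]$ is projective, hence free by the Quillen--Suslin theorem. Let $e_1,e_2$ be a basis. Writing $\varepsilon=w-\xi_1e_1-\xi_2e_2$ identifies $\cE$ with $\C^5_{b,\xi}\times\C_w$. Lemma \ref{push}, with $k=1$, gives a perverse sheaf $\cN$ on $\C^5$. By Lemma \ref{universal}, $H^2(\C^5,\cN)=0$.

Applying (P3) twice, we get $H^2(\Gamma,\cN)=0$ for a general affine subspace $\Gamma$ of dimension $3$. We may take $\Gamma$ to be the graph of an affine map $b\mapsto\xi(b)$. Put $\varphi=\xi_1(b)e_1+\xi_2(b)e_2$.

The set $J_{F_\varphi}$ is the union of the images of $D_1$ and $D_2$, namely $\Delta\times\C$ and
$$S_\varphi=\{(g(p),w): p\in Z,\ P(\rho(p);w-\varphi(p))=0\}.$$
The restriction of $\cN$ to $\Gamma\simeq\C^3$ is $\R_U\otimes\cL_{S_\varphi}$. As $\Delta$ is contractible,
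$$H^2(J_{F_\varphi})=H^2\big(S_\varphi,S_\varphi\cap(\Delta\times\C)\big)=H^2(\C^3,\Delta)\oplus H^2(\Gamma,\cN)=0 .$$
Together with Lemma \ref{relative}, this gives $H^2(N_{F_\varphi})=0$.
\end{proof}

\begin{rem}
In higher dimensions there are simpler examples. Let $F:\C^{3k}\to\C^{3k}$ be the product of $k$ copies of $g|_X$. Then $(\C^{3k},J_F)=(\C^3,\Delta)^k$, so $J_F$ is acyclic. Also $(Z_F,D_F)=(Z,R)^k$. By Lemma \ref{norm} and the K\"unneth formula, $N_F$ has the homology of the sphere $S^{2k}$. So no fixed finite set of ordinary homology groups of $N_F$ detects properness in all dimensions.
\end{rem}

\section{Non properness and perversities}

\begin{thm}\label{main}
Let $n\geq3$ and let $\pb$ be a perversity.
\begin{enumerate}
\item If $p_4\le1$ and $p_6\le2$, then $\dim IH_2^{\pb}(N_F)=r_F$ for every Keller map $F:\C^n\to\C^n$. In particular, $F$ is nonproper if and only if $IH_2^{\pb}(N_F)\neq0$.
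\item For every other perversity, except possibly $(0,1,2,2,2)$ when $n=3$, there is a nonproper Keller map $F:\C^n\to\C^n$ with $IH_2^{\pb}(N_F)=0$.
\item If $n\geq4$, there is a nonproper Keller map $F:\C^n\to\C^n$ with $H_2(N_F)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Assertion (1) is Proposition \ref{positive}. By Lemma \ref{norm}, $N_{F\times \mathrm{id}_\C}$ is homeomorphic to $N_F\times\C$. Adding variables therefore changes none of the groups under consideration.

A perversity not covered by (1) satisfies either $p_6\geq3$ or $p_4=p_6=2$. So (2) follows from Propositions \ref{cone} and \ref{spread}. Assertion (3) follows from Proposition \ref{homology}.
\end{proof}

Let $N_F^r$ be the intersection of $N_F$ with a closed ball of large radius $r$. By G. Valette's de Rham theorem (see \cite{vv}), the cohomology $H^j_\infty(Reg(N_F^r))$ of bounded forms is dual to $IH_j^{\tb}(N_F^r)$. For $n=2$ this yields a criterion for properness \cite{vv}. That criterion fails in every higher dimension.

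\begin{cor}
For every $n\geq3$ there is a nonproper Keller map $F:\C^n\to\C^n$ such that $H^j_\infty(Reg(N^r_F))=0$ for all $j>0$ and all large $r$.
\end{cor}
\begin{proof}
Take $F=F_1\times\mathrm{id}$. By semi-algebraic triviality at infinity, Lemma \ref{norm} and (I1), we have $IH_j^{\tb}(N_F^r)=IH_j^{\tb}(N_F)=H_j(Z_F)$. The variety $Z_F$ is contractible by Proposition \ref{cone}.
\end{proof}

\end{document}
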